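\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
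\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title[Versality at any number of marked points]{Versality of Brill--Noether flags at any number of marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each marked point of a curve $C$ determines a flag of vector bundles on $\Pic^d(C)$, by order of vanishing. Pflueger proved that two such flags are versal on a general curve. In characteristic zero we decide the same question for any number of marked points and any partial flags. On a general marked curve the flags are versal if and only if the genus is less than the codimension of the locus where the corresponding product of flag varieties has continuous families of orbits. When this inequality fails, no marked curve has versal flags. We deduce a coupled Petri theorem, and the dimension, singular locus and class of the associated degeneracy loci. The proof degenerates to cuspidal rational curves, where a failure of versality produces an isotropic family of Fuchsian systems.
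\end{abstract}

\maketitle

\section{Introduction}

The sections of a line bundle $L$ on a curve are filtered by their order of vanishing at any point. Several points give several flags in $H^0(C,L)$, and much of Brill--Noether theory concerns the way their relative position changes with $L$. For two general points on a general curve, Pflueger \cite{pfl} proved that the two flags vary versally. Every local question about the resulting strata of $\Pic^d(C)$ then becomes a question about Schubert varieties.

As noted in \cite{pfl}, the same statement is false for three points, already in genus $0$. The reason is that triples of complete flags have moduli. This paper shows that moduli of configurations of flags are the only obstruction, and finds the exact genus at which the obstruction appears.

\subsection{The versality theorem}

We work over an algebraically closed field of characteristic $0$. Let $(C,p_1,\dots,p_n)$ be a smooth curve of genus $g$ with distinct marked points. Let $d\geq \max(0,2g-1)$, and put $N=d+1-g$. A Poincar\'e bundle gives a vector bundle $\cH$ of rank $N$ on $\Pic^d(C)$ with fibers $H^0(C,L)$. Choose any sets
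\[
A_1,\dots,A_n\subseteq[1,N-g].
\]
For $a\in A_i$, the spaces $H^0(C,L(-ap_i))$ form a subbundle $\cP^a_i\subset\cH$ of corank $a$. We call $\cP^\bullet_1,\dots,\cP^\bullet_n$ the \emph{Brill--Noether flags} with coranks $A_1,\dots,A_n$. They define a $\GL_N$-equivariant morphism from the frame bundle to a product of partial flag varieties,
\[
\psi:\Fr(\cH)\longrightarrow X=\Fl(A_1;N)\times\dots\times\Fl(A_n;N).
\]
Following Chan and Pflueger \cite{cp}, the flags are \emph{versal at} $[L]$ if $\psi$ is smooth along the fiber over $[L]$. They are \emph{versal} if this holds for every $[L]$.

\begin{defn}
Let $X^\circ$ be the largest $\GL_N$-invariant open subset of $X$ that consists of finitely many orbits. Put $X_\infty=X\setminus X^\circ$ and
\[
\gamma=\codim_X X_\infty,
\]
with $\gamma=\infty$ if $X_\infty$ is empty.
\end{defn}

The number $\gamma$ depends only on $N$ and the sets $A_i$. Proposition \ref{prop:gamma} computes it by linear algebra. Our main result is the following.

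\begin{thm}\label{thm:main}
The Brill--Noether flags of a general $n$-marked curve of genus $g$ are versal if and only if $g<\gamma$. More precisely:
\begin{enumerate}
\item For a general $(C,p_1,\dots,p_n)$, the flags are versal outside a closed subset of $\Pic^d(C)$ of codimension at least $\gamma$.
\item If $g\geq\gamma$, there is no smooth marked curve of genus $g$ whose flags are versal.
\end{enumerate}
\end{thm}

For $n=2$ the Bruhat decomposition gives $\gamma=\infty$, and we recover \cite[Theorem 1.1]{pfl} in characteristic $0$, by a different proof. Magyar, Weyman and Zelevinsky \cite[Theorems 2.1 and 2.2]{mwz} found all $X$ with $\gamma=\infty$. To use their list, call the nonzero successive quotients of a flag its \emph{steps}, and let $w_i$ be the number of steps of the $i$th flag.

\begin{cor}\label{cor:finite}
Let $n=3$ and $2=w_1\leq w_2\leq w_3$. The flags of a general marked curve of any genus are versal in each of the following cases.
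\begin{enumerate}
\item $w_2=2$, or $w_2=3$ and $w_3\leq5$.
\item $w_2=3$, and either the first flag has a step of rank $2$ or the second has a step of rank $1$.
\item The first flag has a step of rank $1$.
\end{enumerate}
For any fixed $g$, $n$ and $w_1,\dots,w_n$, the flags of a general marked curve are versal for all choices of $d$ and $A_i$ with these numbers of steps if and only if $\sum_i(1-1/w_i)<2$.
\end{cor}

By case (3), the two flags of \cite{pfl} remain versal together with the hyperplane of sections vanishing at a third point. When the coranks are consecutive, as in \cite{pfl}, the criterion has a closed form.

\begin{cor}\label{cor:intervals}
Let $N\geq3$ and $A_i=[1,e_i]$ with $e_i\geq1$, and put $e=\sum e_i$. The flags of a general marked curve are versal exactly in the following cases: $n\leq 2$; $n=3$ and some $e_i=1$; $n=3$ and $g<3(N-e+3)$; $n\geq4$ and $g<2(N-e+2)$.
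\end{cor}

\begin{rem}\label{rem:char}
The theorem of \cite{pfl} holds in every characteristic, but Theorem \ref{thm:main} does not. In characteristic $p$, take $g=0$, $d=p$ and $A_1=A_2=A_3=\{p\}$. Then $X$ has finitely many orbits. The three sections $(z-p_i)^p$ are linearly dependent, so $\psi$ misses the dense orbit.
\end{rem}

\subsection{The coupled Petri map}

For $a\in\ZZ^n$ write $D_a=\sum a_ip_i$, and let $C^*=C\setminus\{p_1,\dots,p_n\}$. For $S\subseteq\ZZ^n$, the coupled tensors of \cite{pfl} have the $n$-point analogue
\[
T^L(S)=\sum_{a\in S}H^0(C,L(-D_a))\otimes H^0(C,\omega_C\otimes L^\vee(D_a)),
\]
where the sum is taken in $H^0(C^*,L)\otimes H^0(C^*,\omega_C\otimes L^\vee)$.

\begin{thm}\label{thm:petri}
Suppose $g<\gamma$, and let $S=\prod_i(A_i\cup\{0\})$. On a general marked curve, the multiplication map $T^L(S)\to H^0(C,\omega_C)$ is injective for all $[L]\in\Pic^d(C)$. On a very general $3$-marked curve, it is injective for $S=\ZZ\times\ZZ\times\{0,1\}$ and every line bundle $L$.
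\end{thm}

We do not decide whether injectivity holds for $S=\ZZ^n$ when $n\geq3$. Theorem \ref{thm:main}(2) does not rule this out.

\subsection{Brill--Noether degeneracy loci}

For more than two points, orbits in $X$ take the place of permutations. Given an orbit $O$, let $W^O\subseteq\Pic^d(C)$ be the closed subscheme whose preimage in $\Fr(\cH)$ is $\psi^{-1}(\overline O)$. Let $\widetilde W^O\subseteq W^O$ be the open subscheme on which the flags lie in $O$.

\begin{thm}\label{thm:loci}
Suppose that $g<\gamma$ and that the marked curve is general. Let $O\subseteq X$ be an orbit of codimension $c$. Then $W^O$ is nonempty if and only if $c\leq g$. In that case it is reduced of pure dimension $g-c$, and $\widetilde W^O$ is smooth and dense in it. It is singular at $[L]$ exactly when the flags at $[L]$ give a singular point of $\overline O$. Its numerical class is
\[
[W^O]\equiv\frac{m(O)}{c!}\,\Theta^c,
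\]
where $m(O)$ is the positive integer defined in Section \ref{sec:loci}.
\end{thm}

\begin{eg}
Let $n=3$ and $A_i=\{a_i\}$, so that $\gamma=\infty$. Put $b=2N-a_1-a_2-a_3$, and suppose $1\leq r\leq\min a_i$ and $r+b\geq1$. Consider the line bundles for which
\[
H^0(C,L(-a_1p_1))+H^0(C,L(-a_2p_2))+H^0(C,L(-a_3p_3))
\]
has codimension at least $r$ in $H^0(C,L)$. They exist if and only if $r(r+b)\leq g$. They form a locus of pure dimension $g-r(r+b)$, which is smooth where the codimension is exactly $r$.
\end{eg}

\subsection{Related work}

Versality for any number of flags was defined in \cite{cp}, where the two-point theorem was conjectured. The closest earlier result is that theorem, proved in \cite{pfl} by degenerating to a chain of elliptic curves. Smoothness theorems for ramification at two points appear in \cite{cop,teixidor}. More recently, Aggarwal \cite{aggarwal} proved the conjectures of \cite{pfl26} on the analogous loci for covers of $\PP^1$ totally ramified at two points. For any number of points, Eisenbud and Harris \cite{eh86} computed the dimension of spaces of linear series with imposed ramification. The conditions treated here include arbitrary linear relations among the flags, and the conclusions include smoothness.

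Several ideas in the proof come from elsewhere. Cuspidal rational curves, and the finiteness of the Wronski map, were used in Brill--Noether theory in \cite{eh83}. Line bundles on these curves, with the cusps allowed to move, form an open part of Wilson's Calogero--Moser space \cite{wilson}. We first prove smoothness over a whole family of curves and then apply generic smoothness, as Lazarsfeld \cite{laz} did on K3 surfaces. Our isotropy statement is modeled on the Lagrangian property of scalar Fuchsian equations in moduli of connections; see \cite{szabo} and, for apparent singularities, \cite{ddx}. We prove the version we need directly, with a residue formula of the kind used in \cite{krichever}.

\subsection{Conventions}

Intervals $[a,b]$ are sets of integers. Flags are indexed by corank, and $\Fl(A;N)$ is the variety of flags with set of coranks $A$. The empty set has infinite codimension. By the Lefschetz principle we work over $\CC$, and Section \ref{sec:cusp} uses complex analysis. When functions of a variable $z$ depend on parameters, a prime denotes $\partial/\partial z$, and $\delta$ denotes the exterior derivative in the parameters with $z$ fixed. We omit $dz$ in residues.

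\subsection{Outline of the paper}

Section \ref{sec:degen} reduces Theorem \ref{thm:main}(1) to cuspidal curves. Section \ref{sec:flags} computes $\gamma$ and gives a symplectic lower bound for $\dim X_\infty$. Section \ref{sec:cusp} treats cuspidal curves and is the core of the paper. Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:petri} and the corollaries. Section \ref{sec:loci} proves Theorem \ref{thm:loci}.

\section{Degeneration to cuspidal curves}\label{sec:degen}

\begin{sit}\label{sit:cusp}
Fix distinct points $p_1,\dots,p_n\in\CC$. For $0\leq g'\leq g$, let $\Conf_{g'}$ be the variety of $g'$-tuples of distinct points of $\CC\setminus\{p_1,\dots,p_n\}$. For $x\in\Conf_{g'}$, let $C_x$ be the curve with normalization $\PP^1$ and an ordinary cusp at each $x_j$. Its line bundles of Euler characteristic $N$ are parameterized by $y\in\CC^{g'}$, and their spaces of sections are
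\[
H_{x,y}=\{f\in\CC[z]:\ \deg f<N+g',\ f'(x_j)=y_jf(x_j)\text{ for all }j\}.
\]
For $a\in A_i\cup\{0\}$ we have $2g'+a\leq N+g'$. By Hermite interpolation, $H_{x,y}$ therefore has dimension $N$ and surjects onto $\CC[z]/(z-p_i)^a$. So the Brill--Noether flags of $C_x$ are defined on $\CC^{g'}$. Let $\Sigma_x\subseteq\CC^{g'}$ be the locus where they are not versal.
\end{sit}

\begin{prop}\label{prop:degen}
Suppose that $\codim\Sigma_x\geq\gamma$ for every $g'\leq g$ and general $x\in\Conf_{g'}$. Then Theorem \ref{thm:main}(1) holds.
\end{prop}

\begin{proof}
Choose $x\in\Conf_g$ so that the hypothesis holds for all of its subtuples. Choose a smoothing of $C_x$ over a smooth pointed curve $(T,0)$, with integral projective fibers and with disjoint sections through the $p_i$. Let $J\to T$ be the relative Jacobian, which is smooth. Let $\overline J\to T$ parameterize torsion-free sheaves of rank $1$ and Euler characteristic $N$. By \cite{ak}, $\overline J$ is proper over $T$ and carries a universal sheaf.

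For such a sheaf $I$ and $a\in A_i\cup\{0\}$, we have $\chi(I(-ap_i))\geq g>\chi(\omega)$. There is thus no nonzero map $I(-ap_i)\to\omega$, and $H^1(I(-ap_i))=0$. Hence $\cH$ and its flags extend to vector bundles on $\overline J$.

Pull them back along the action $J\times_T\overline J\to\overline J$. The resulting frame bundle is smooth over the second factor $\overline J$, and it maps to $X\times\overline J$. The locus where the relative differential of this map is not surjective is closed and $\GL_N$-invariant. It descends to $J\times_T\overline J$. Its restriction to the identity section is a closed subset $\Sigma\subseteq\overline J$. Over a smooth fiber, $\Sigma$ is the locus where the flags are not versal.

A torsion-free module of rank $1$ over the local ring of a cusp is either free or isomorphic to the normalization. So $\overline J_0$ is the union of the Picard varieties $\CC^{g'}$ of the curves $C_{x'}$, where $x'$ runs over the subtuples of $x$. These are the orbits of $J_0$, and the orbit maps are smooth. Therefore $\Sigma_0=\bigcup\Sigma_{x'}$, and $\dim\Sigma_0\leq g-\gamma$. In particular $\Sigma_0$ is empty if $g<\gamma$.

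By properness, the same bound holds on nearby fibers. The same construction for families of smooth curves shows that the bound is an open condition on $\cM_{g,n}$, which is irreducible.
\end{proof}

\section{Flags and orbits}\label{sec:flags}

We will use repeatedly that an irreducible closed invariant subset of $X$ with no dense orbit lies in $X_\infty$.

\subsection{Computing \texorpdfstring{$\gamma$}{gamma}}

A point of $X$ is a vector space with $n$ filtrations. Its \emph{dimension vector} $\alpha$ is the list of ranks of the steps of each filtration. For a direct summand these ranks form a similar list $\beta$, with zeros allowed, in which each filtration has the same total $|\beta|$. Let $X_\beta$ be the corresponding product of flag varieties, and put $q(\beta)=|\beta|^2-\dim X_\beta$.

For $E\in X_\beta$ and $E'\in X_{\beta'}$, let $\Hom_i\subseteq\Hom_\CC(E,E')$ be the space of maps that respect the $i$th filtration. Put
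\[
\Ext(E,E')=\operatorname{coker}\Big(\Hom_\CC(E,E')\to\bigoplus_i\Hom_\CC(E,E')/\Hom_i\Big),
\]
and let $\ext(\beta,\beta')$ be its dimension for general $E,E'$. This is the generic dimension of $\Ext^1$ for a star-shaped quiver, which can be computed by Schofield's recursion \cite{schofield}.

\begin{prop}\label{prop:gamma}
We have
\[
\gamma=\min\{\ext(\beta,\beta')+\ext(\beta',\beta):\ \beta+\beta'=\alpha,\ \beta\neq0,\ q(\beta)\leq0\}.
\]
\end{prop}

\begin{proof}
For $\beta$ as in the statement, let $Y_\beta$ be the closure of the image of the map $\GL_N\times X_\beta\times X_{\beta'}\to X$ given by direct sum and translation. Its differential has cokernel $\Ext(E,E')\oplus\Ext(E',E)$. By generic smoothness, $\codim Y_\beta=\ext(\beta,\beta')+\ext(\beta',\beta)$.

Scalars act trivially on $X_\beta$, so $q(\beta)\leq0$ implies that $X_\beta$ has no dense orbit. By the Krull--Schmidt theorem, an object has only finitely many summands up to isomorphism. So $Y_\beta$ has no dense orbit either, and $Y_\beta\subseteq X_\infty$.

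Conversely, at a point outside all the $Y_\beta$, every indecomposable summand has $q\geq1$. By Kac's theorem, such an indecomposable is determined by its dimension vector \cite[Proposition 3.1]{mwz}. The complement of $\bigcup Y_\beta$ thus has finitely many orbits, and $X_\infty=\bigcup Y_\beta$.
\end{proof}

\subsection{A linear model}\label{ss:linear}

Let $V_i$ be a vector space of dimension $\max(A_i\cup\{0\})$, with a fixed flag of coranks $A_i$ and stabilizer $P_i\subseteq\GL(V_i)$. Put $V=\bigoplus V_i$, $P=\prod P_i$ and $R=\Hom(\CC^N,V)$. Let $R^\circ\subseteq R$ be the open set of maps that surject onto each $V_i$. Pulling back the fixed flags makes $R^\circ\to X$ a principal $P$-bundle.

For a closed invariant subvariety $Y\subseteq X$, let $R_Y\subseteq R$ be the closure of its preimage. This is a $(\GL_N\times P)$-invariant cone with the same codimension as $Y$.

\begin{lemma}\label{lem:intervals}
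In the setting of Corollary \ref{cor:intervals}, suppose either that $n\geq4$ and $r=2$, or that $n=3$, all $e_i\geq2$, and $r=3$. Then $\gamma=\max\{0,\,r(N-e+r)\}$.
\end{lemma}

\begin{proof}
To $\phi\in R^\circ$ attach the space $U=(\operatorname{im}\phi)^\perp\subseteq V^\vee$, with the $n$ filtrations pulled back from the complete flags in the $V_i^\vee$. Two maps lie in the same $(\GL_N\times P)$-orbit exactly when these filtered spaces are isomorphic. There are finitely many possibilities with $\dim U<r$, since three lines in a plane have no moduli.

Suppose $e\leq N+r$. The locus $\dim U\geq r$ in $R$ is irreducible of codimension $r(N-e+r)$. At its general point $U$ is a general $r$-plane, and this point lies in $R^\circ$ because $e-e_i\geq r$ for all $i$. The filtrations then give at least four general lines in a plane, or three general complete flags in a $3$-dimensional space. Both configurations have moduli. So this locus has no dense orbit, and it meets $R^\circ$ in the preimage of $X_\infty$.

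If $e>N+r$, shorten or discard flags, keeping the hypothesis of the lemma, until $e=N+r$. This is possible because $N\geq3$. Thus $X$ surjects equivariantly onto a variety with no dense orbit, and $\gamma=0$.
\end{proof}

\subsection{The cotangent bundle}\label{ss:cotangent}

Index the standard basis of $\CC^N$ by $v\in[0,N-1]$. The standard flag has as its member of corank $a$ the span of the basis vectors with $v\geq a$. Let $m_i$ be the diagonal matrix with entries
\[
m_i(v)=\max\{a\in A_i\cup\{0\}:\ a\leq v\}.
\]
Let $\fn_i$ be the space of matrices whose $(v,w)$ entry vanishes unless $m_i(v)>m_i(w)$. If $\rho_i\in\GL_N$ carries the standard flag to $F_i\in\Fl(A_i;N)$, then the cotangent space at $F_i$ is $\fn(F_i)=\rho_i\fn_i\rho_i^{-1}$.

A point of $T^*X$ is thus a pair $(F,B)$ of $n$-tuples with $B_i\in\fn(F_i)$. The Liouville form is
\[
\lambda=\sum_i\tr(B_i\,\delta\rho_i\,\rho_i^{-1}).
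\]
Write $\omega=\delta\lambda$ for the symplectic form and $\pi:T^*X\to X$ for the projection. The zero fiber of the moment map is
\[
Z=\Big\{(F,B):\ \sum_iB_i=0\Big\}.
\]
It is the union of the conormal bundles of the orbits.

The traces of nonempty words in $B_1,\dots,B_n$ are invariant functions on $T^*X$. Choose finitely many of them, $\varphi=(\varphi_1,\dots,\varphi_l)$, with the same zero set as the whole collection. Their Hamiltonian vector fields $H_{\varphi_k}$ have flows that preserve the moment map, and hence $Z$.

If $\varphi(F,B)=0$, every linear combination of nonempty words in the $B_i$ has traceless powers, and so is nilpotent. By Engel's theorem, all words of length $N$ then vanish.

\begin{lemma}\label{lem:nilpotent}
If $(F,B)\in Z$ and $\varphi(F,B)\neq0$, then $F\in X_\infty$.
\end{lemma}

\begin{proof}
Over $X^\circ$, the variety $Z$ is a finite union of conormal bundles. Each is an irreducible Lagrangian, and coincides with $Z$ near its general point. So $H_{\varphi_k}$ is tangent to it there, and $\varphi_k$ is constant on it. The constant is $0$, because a conormal bundle contains zero covectors.
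\end{proof}

\begin{lemma}\label{lem:symplectic}
Let $\Lambda:K\to Z$ be a holomorphic map from a connected complex manifold, with $\Lambda^*\omega=0$. Suppose there is a point of $K$ at which $(\pi,\varphi)\circ\Lambda$ is an immersion and $\varphi\circ\Lambda\neq0$. Then $X_\infty$ is nonempty and $\dim X_\infty\geq\dim K$.
\end{lemma}

\begin{proof}
Let $(F,B)$ be the image of this point, and let $T$ be the image of $d\Lambda$ there. Compose $\Lambda$ with the flows of $H_{\varphi_1},\dots,H_{\varphi_l}$ for small times, and then with $\pi$. This gives a germ of a map $K\times\CC^l\to X$. By Lemma \ref{lem:nilpotent}, its image lies in $X_\infty$. The image of its differential is spanned by $d\pi(T)$ and the vectors $d\pi(H_{\varphi_k})$. It suffices to show that this span has dimension at least $\dim T$.

Put $T_1=T\cap\ker d\pi$, and regard it as a subspace of $T^*_FX$. For $\eta\in T_1$ and any tangent vector $v$, we have $\omega(\eta,v)=\pm\langle\eta,d\pi(v)\rangle$. Since $T$ is isotropic, $d\pi(T)$ lies in the annihilator $T_1^\perp\subseteq T_FX$.

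Also $\langle\eta,d\pi(H_{\varphi_k})\rangle=\pm d\varphi_k(\eta)$, and $d\varphi$ is injective on $T_1$ by the immersion hypothesis. So the vectors $d\pi(H_{\varphi_k})$ span $T_FX/T_1^\perp$. The span in question therefore has dimension at least $\dim d\pi(T)+\dim T_1=\dim T$.
\end{proof}

\section{Versality on cuspidal curves}\label{sec:cusp}

This section verifies the hypothesis of Proposition \ref{prop:degen}. Since $A_i\subseteq[1,N-g']$ for every $g'\leq g$, it suffices to treat $g'=g$. In Situation \ref{sit:cusp}, let $M$ be the smooth irreducible variety of triples $b=(x,y,s)$, where $s$ is a row vector whose entries form a basis of $H_{x,y}$. Define $\psi:M\to X$ by
\[
F_i^a=\{v\in\CC^N:\ \ord_{p_i}(sv)\geq a\}.
\]
Note that the cusps move in $M$, while the marked points are fixed. Let
\[
K_b=\{B\in T^*_{\psi(b)}X:\ \psi^*B=0\text{ in }T_b^*M\}.
\]
Thus $\psi$ is smooth at $b$ if and only if $K_b=0$.

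The elements of $K_b$ may be nilpotent, so Lemma \ref{lem:symplectic} does not apply to them directly. We will replace them by the residues of a Fuchsian system, to which it does apply.

\subsection{First-order deformations}

The first lemma is local at $p_i$, and we will also use it on smooth curves. Let $\zeta$ be a coordinate centered at $p_i$. Let $s$ be a row of $N$ holomorphic germs, depending on parameters, whose entries span $\cO/\zeta^a$ for all $a\in A_i$. Let $F_i$ be its vanishing flag, and choose $\rho_i$ as in Section \ref{ss:cotangent}, holomorphically in the parameters. Then $s\rho_i\zeta^{-m_i}$ is holomorphic. Call a column $t$ of meromorphic germs \emph{admissible} if $\zeta^{m_i}\rho_i^{-1}t$ is holomorphic. Note that $st$ is a scalar and $ts$ is a matrix.

\begin{lemma}\label{lem:local}
The map $t\mapsto B_i=\Res(ts)$ is an isomorphism from the space of admissible polar parts onto $\fn(F_i)$. Moreover
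\[
\tr(B_i\,\delta\rho_i\,\rho_i^{-1})=-\Res(\delta s\;t).
\]
\end{lemma}

\begin{proof}
A matrix lies in $\fn_i$ exactly when, for each $v$, its row $v$ kills the standard subspace of corank $m_i(v)$. The map $\CC^N\to\cO/\zeta^{m_i(v)}$ given by $s\rho_i$ is surjective, with this subspace as kernel. So such rows correspond, under the residue pairing, to polar parts of order at most $m_i(v)$. This proves the first claim.

For the second, $\delta(s\rho_i)\zeta^{-m_i}$ is holomorphic. Hence
\[
\delta(s\rho_i)\rho_i^{-1}t=\delta s\;t+s\,\delta\rho_i\,\rho_i^{-1}t
\]
has no residue.
\end{proof}

\begin{lemma}\label{lem:t}
Let $b=(x,y,s)\in M$ and $B\in K_b$. There is a column $t$ of rational functions, linear in $B$ and holomorphic in $(b,B)$, with the following properties.
\begin{enumerate}
\item The poles of $t$ lie among the $p_i$ and $x_j$, and $ts=O(z^{-2})$ at infinity.
\item At $p_i$, the column $t$ is admissible and $\Res(ts)=B_i$.
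\item We have $st=0$.
\item Put $\zeta=z-x_j$ and $\sigma_j=s(x_j)$. There is a constant column $\tau_j$ such that
\[
t=\tau_j(\zeta^{-2}-y_j\zeta^{-1})+O(1),\qquad s\tau_j=O(\zeta^3),\qquad\sigma_jt=O(\zeta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_i$ be the polar part at $p_i$ that corresponds to $B_i$. By Lemma \ref{lem:local}, the condition $\psi^*B=0$ says that
\begin{equation}\label{eq:kernel}
\sum_i\Res_{p_i}(\delta s\;t_i)=0.
\end{equation}
Varying only the basis $s$ shows that the map $f\mapsto\sum_i\Res_{p_i}(ft_i)$ vanishes on $H_{x,y}$. On polynomials of degree at most $d=N+g-1$, it therefore equals $-\sum_j\tau_j(f'(x_j)-y_jf(x_j))$ for unique columns $\tau_j$. Put
\[
t=\sum_it_i+\sum_j\tau_j\Big(\frac1{(z-x_j)^2}-\frac{y_j}{z-x_j}\Big).
\]
The finite residues of $ft$ sum to zero whenever $\deg f\leq d$, so $t=O(z^{-d-2})$. This gives (1) and (2).

Now \eqref{eq:kernel} reads $\sum_j\big((\delta s)'(x_j)-y_j(\delta s)(x_j)\big)\tau_j=0$. Differentiating the relations $s'(x_j)=y_js(x_j)$ turns this into
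\[
\sum_j\Big(\sigma_j\,\delta y_j-\big(s''(x_j)-y_j^2\sigma_j\big)\,\delta x_j\Big)\tau_j=0.
\]
So $\sigma_j\tau_j=0$ and $s''(x_j)\tau_j=0$. Also $s'(x_j)\tau_j=y_j\sigma_j\tau_j=0$. Hence $s\tau_j=O(\zeta^3)$.

It follows that $st$ is regular at each $x_j$. It is regular at each $p_i$ by admissibility, and it vanishes at infinity. So $st=0$. Finally, let $t^+$ be the regular part of $t$ at $x_j$. Evaluating $st=0$ at $x_j$ gives $\sigma_jt^+(x_j)=0$. Thus $\sigma_jt=\sigma_jt^+=O(\zeta)$.
\end{proof}

\subsection{The associated Fuchsian system}\label{ss:fuchs}

\begin{sit}\label{sit:K}
Let $S\subseteq M$ be a complex submanifold on which $\dim K_b$ is constant. The spaces $K_b$ form a vector bundle over $S$. Let $K$ be a sufficiently small connected neighborhood of a point of its zero section.
\end{sit}

For $(b,B)\in K$, consider the linear differential system
\[
c'=\Phi c,\qquad\Phi=ts.
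\]
The substitution $c=h\tilde c$ replaces $\Phi$ by its gauge transform $\Phi^h=h^{-1}\Phi h-h^{-1}h'$. We first simplify $\Phi$ at each pole. We write $\zeta$ for $z-x_j$ or $z-p_i$, and drop the subscripts.

\smallskip
\emph{At a cusp.} Put $Q=\tau\sigma$ and $h=1-Q/\zeta$. Since $\sigma\tau=0$, we have $Q^2=0$. So $h^{-1}=1+Q/\zeta$ and $h^{-1}h'=Q/\zeta^2$. Lemma \ref{lem:t}(4) gives
\[
h^{-1}t=t+O(1),\qquad sh=s+O(\zeta^2).
\]
Since $s=\sigma(1+y\zeta)+O(\zeta^2)$, we also have $ts=Q/\zeta^2+O(1)$. Therefore $\Phi^h$ and $sh$ are holomorphic.

\smallskip
\emph{At a marked point.} By admissibility, the matrix $\zeta^m\Phi^\rho\zeta^{-m}=\sum_{k\geq0}\Phi_k\zeta^k$ is holomorphic. We use the classical normal form at a regular singular point. Put $U_0=1$, and for $k\geq1$ solve
\[
(k-\ad m)U_k+\nu_k=\sum_{r=0}^{k-1}\Phi_rU_{k-1-r}-\sum_{r=1}^{k-1}U_{k-r}\nu_r,
\]
with $\nu_k$ in the kernel and $U_k$ in the image of the semisimple operator $k-\ad m$. For large $k$ we have $\nu_k=0$ and $\|(k-\ad m)^{-1}\|\leq1$. So the $U_k$ grow at most geometrically, locally uniformly in the parameters. Thus $U=\sum U_k\zeta^k$ is holomorphic and invertible near $\zeta=0$.

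Put $u=\zeta^{-m}U\zeta^m$ and $\nu=\sum\nu_k$. Then $\nu\in\fn_i$ and $\zeta^m\nu\zeta^{-m}=\sum\nu_k\zeta^k$. The recursion says that $\zeta u'=\zeta\Phi^\rho u-u\nu$. So $h=\rho u$ satisfies
\[
\Phi^h=\nu/\zeta.
\]
Moreover $sh=(s\rho\zeta^{-m})U\zeta^m$ is holomorphic.

\smallskip
\emph{Gluing.} Fix small disjoint discs around the poles. Using the matrices $h$ as transition functions along their boundaries gives a holomorphic family of vector bundles on $\PP^1$. Where $B=0$, each $h$ is constant in $z$, so the bundle is trivial. The trivial bundle on $\PP^1$ is rigid. After shrinking $K$, the family therefore has a global frame depending holomorphically on $(b,B)$.

In other words, there is a unique matrix $\Gamma(z)$ with the following properties. It is holomorphic and invertible on $\PP^1$ away from the $p_i$ and $x_j$. It satisfies $\Gamma(\infty)=1$. On each disc $\Gamma=hk$, with $k$ holomorphic and invertible.

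The system $\Phi^\Gamma$ is regular at the cusps, has at most simple poles at the marked points, and is $O(z^{-2})$ at infinity. Hence
\[
\Phi^\Gamma=\sum_i\frac{\widehat B_i}{z-p_i},\qquad\sum_i\widehat B_i=0.
\]
Here $\widehat B_i=\hat\rho_i\,\nu\,\hat\rho_i^{-1}$, where $\hat\rho_i=k(p_i)^{-1}$ and $\nu,k$ are the matrices attached to $p_i$. Let $\widehat F_i$ be the image of the standard flag under $\hat\rho_i$. We obtain a holomorphic map
\[
\Lambda:K\to Z,\qquad\Lambda(b,B)=(\widehat F,\widehat B).
\]
When $B=0$ we have $\Gamma=1$, so $\Lambda(b,0)=(\psi(b),0)$.

\subsection{The residues are not nilpotent}

\begin{prop}\label{prop:isolated}
Fix $b$ with $(b,0)\in K$. Then $\varphi(\Lambda(b,B))\neq0$ for all sufficiently small nonzero $B\in K_b$.
\end{prop}

\begin{proof}
Fix a disc $D\subset\CC$ containing no $p_i$ or $x_j$, and a point $z_0\in D$. Let $c$ be the matrix solution of $c'=\Phi c$ on $D$ with $c(z_0)=1$. Put $f=sc$, and let $H_B$ be the span of the entries of $f$. Thus $H_0=H_{x,y}$.

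\emph{Step 1: the Wronskian of $f$ equals that of $s$.} We have $(s^{(k)}c)'=s^{(k+1)}c+(s^{(k)}t)f$, and $s^{(k)}t$ is a scalar function. By induction, $f^{(k)}-s^{(k)}c$ is a combination of $f,\dots,f^{(k-1)}$ with scalar coefficients. So the two Wronskians differ by the factor $\det c$. This factor is $1$, because $\tr\Phi=st=0$.

\emph{Step 2: if $B$ is small and $\varphi(\Lambda(b,B))=0$, then $H_B=H_0$.} The row $s\Gamma$ is entire and is $O(z^d)$ at infinity. So its entries are polynomials of degree at most $d$. If $\varphi(\Lambda(b,B))=0$, all words of length $N$ in the $\widehat B_i$ vanish. The Picard series for the system $\Phi^\Gamma$ then terminates. The entries of its solutions are linear combinations of iterated integrals of length less than $N$ in the forms $dz/(z-p_i)$. Hence $H_B$ lies in a finite-dimensional space $\cF$ of holomorphic functions on $D$, and $\cF$ does not depend on $B$.

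The Wronskian is a linear map on $\bigwedge^N\cF$ that kills no nonzero decomposable vector. It defines a morphism from the Grassmannian of $N$-planes in $\cF$ to a projective space. This morphism pulls $\cO(1)$ back to the ample Pl\"ucker bundle, so it is finite. By Step 1, only finitely many spaces $H_B$ occur with $\varphi(\Lambda(b,B))=0$. Since $f\to s$ as $B\to0$, they equal $H_0$ for small $B$.

\emph{Step 3: if $H_B=H_0$, then $B=0$.} Suppose $B\neq0$. Then $t\neq0$, so the function $s(z)t(w)$ is not identically zero. Write it as $(z-w)^r\eta(z,w)$, with $\eta$ not identically zero on the diagonal. Choose $z_1\in D$ with $\eta(z_1,z_1)\neq0$. The operator
\[
(I\phi)(z)=\int_{z_1}^z s(z)t(w)\,\phi(w)\,dw
\]
raises the order of vanishing of any nonzero $\phi$ at $z_1$ by exactly $r+1$.

Renormalize $c$ so that $c(z_1)=1$, which does not change $H_B$. Integrating $c'=tf$ and multiplying by $s$ gives $f=s+If$. So $I$ maps $H_B=H_0$ into itself. This is impossible, because a nonzero element of $H_0$ has bounded order of vanishing at $z_1$.
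\end{proof}

\subsection{Isotropy}

\begin{prop}\label{prop:isotropic}
We have $\Lambda^*\omega=0$.
\end{prop}

\begin{proof}
For any system $\Psi$ and gauge transformation $h$ depending on parameters, define a $2$-form in the parameters by
\[
\Omega(\Psi,h)=\tr\big(\delta\Psi\wedge\delta h\,h^{-1}+\delta(\Psi^h)\wedge h^{-1}\delta h\big).
\]
We first record two identities. Put $\theta=h^{-1}\delta h$, and write $\nabla\theta=\theta'-[\Psi^h,\theta]$. Differentiating the definition of $\Psi^h$ gives $h^{-1}(\delta\Psi)h=\delta(\Psi^h)+\nabla\theta$. Hence
\begin{equation}\label{eq:omega1}
\Omega(\Psi,h)=\tr\big((2\,\delta(\Psi^h)+\nabla\theta)\wedge\theta\big).
\end{equation}
Using $\delta\theta=-\theta\wedge\theta$, this becomes
\[
\Omega(\Psi,h)=2\,\delta\tr(\Psi\,\delta h\,h^{-1})-2\,\delta\tr(h^{-1}h'\theta)+\tr(\theta'\wedge\theta).
\]
Residues are integrals over fixed circles, so they commute with $\delta$. The last two terms have no residue if $h^{\pm1}$ are holomorphic. The same is true if $h^{\pm1}$ are polynomials in $1/\zeta$ with constant term $1$, since only powers $\zeta^{-r}$ with $r\geq3$ then occur. In both cases,
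\begin{equation}\label{eq:omega2}
\Res\Omega(\Psi,h)=2\,\delta\Res\tr(\Psi\,\delta h\,h^{-1}).
\end{equation}

Next let $k$ be a second gauge transformation, and put $\vartheta=\delta k\,k^{-1}$. The same differentiation gives $k\,\delta(\Psi^{hk})\,k^{-1}=\delta(\Psi^h)-\nabla\vartheta$. Therefore
\begin{align*}
\Omega(\Psi^h,k)&=\tr\big((2\,\delta(\Psi^h)-\nabla\vartheta)\wedge\vartheta\big),\\
\Omega(\Psi,hk)&=\tr\big((2\,\delta(\Psi^h)+\nabla\theta-\nabla\vartheta)\wedge(\theta+\vartheta)\big).
\end{align*}
Together with \eqref{eq:omega1}, these give $\Omega(\Psi,hk)-\Omega(\Psi,h)-\Omega(\Psi^h,k)=(\tr\theta\wedge\vartheta)'$. So
\begin{equation}\label{eq:cocycle}
\Res\Omega(\Psi,hk)=\Res\Omega(\Psi,h)+\Res\Omega(\Psi^h,k).
\end{equation}

Now $\Omega(\Phi,\Gamma)$ is holomorphic in $z$ away from the $p_i$ and $x_j$, and it is $O(z^{-2})$ at infinity. So its residues sum to zero. We compute them with \eqref{eq:cocycle}.

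\emph{At a cusp}, $\Gamma=hk$ with $h=1-Q/\zeta$. The term $\Omega(\Phi^h,k)$ is holomorphic. For the other term, $\tr(\Phi\,\delta h\,h^{-1})=s\,\delta h\,h^{-1}t$, and
\[
\delta h\,h^{-1}=-\frac{\delta Q}{\zeta}-\frac{(\delta Q)Q+Q\,\delta x}{\zeta^2}.
\]
Here $(\delta Q)Q=(\delta\sigma\,\tau)\,Q$ is a scalar multiple of $Q$. By Lemma \ref{lem:t}(4),
\[
sQt=(s\tau)(\sigma t)=O(\zeta^4),\qquad s(\delta Q)t=(s\,\delta\tau)(\sigma t)+(s\tau)(\delta\sigma\,t)=O(\zeta).
\]
So $s\,\delta h\,h^{-1}t$ is holomorphic. By \eqref{eq:omega2}, the cusp contributes nothing.

\emph{At a marked point} $p_i$, we have $\Gamma=\rho_iuk$, and there are three terms. By \eqref{eq:omega2}, the first and third are
\begin{align*}
\Res\Omega(\Phi,\rho_i)&=2\,\delta\tr(B_i\,\delta\rho_i\,\rho_i^{-1}),\\
\Res\Omega(\nu/\zeta,k)&=-2\,\delta\tr(\nu\,\hat\rho_i^{-1}\delta\hat\rho_i)=-2\,\delta\tr(\widehat B_i\,\delta\hat\rho_i\,\hat\rho_i^{-1}).
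\end{align*}
The middle term $\Omega(\Phi^{\rho_i},u)$ is holomorphic. Indeed, conjugation by $\zeta^{m_i}$ commutes with $\delta$ and preserves traces, and it makes each of $\Phi^{\rho_i}$, $\nu/\zeta$, $u$ and $u^{-1}$ holomorphic.

The $1$-form $\sum_i\tr(B_i\,\delta\rho_i\,\rho_i^{-1})$ vanishes on $K$, because $B\in K_b$. The sum of all the residues is therefore $-2\,\delta(\Lambda^*\lambda)=-2\Lambda^*\omega$, and this sum is zero.
\end{proof}

\subsection{The critical locus}

\begin{prop}\label{prop:critical}
The locus where $\psi:M\to X$ is not smooth has codimension at least $\gamma$.
\end{prop}

\begin{proof}
Let $Y$ be an irreducible component of this locus. On a dense open subset, $Y$ is smooth, $\psi|_Y$ has constant rank $e$, and $\dim K_b$ has a constant value $\kappa\geq1$. The rank of $d\psi$ there is $\dim X-\kappa$. It is also at most $e+\codim Y$. So
\begin{equation}\label{eq:codim}
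\codim Y\geq\dim X-(e+\kappa).
\end{equation}
In this open subset, choose an $e$-dimensional complex submanifold $S$ on which $\psi$ is injective. Situation \ref{sit:K} gives a map $\Lambda:K\to Z$ with $\dim K=e+\kappa$.

The analytic set $\{\varphi\circ\Lambda=0\}$ contains the zero section. By Proposition \ref{prop:isolated}, each point of the zero section is isolated in the fiber of this set over $S$. So the set has dimension $e$ along the zero section, which is therefore one of its irreducible components. Choose a point $(b,0)$ on no other component. Shrink $K$ around it so that $\varphi\circ\Lambda$ vanishes only on the zero section.

Since $\psi$ is injective on $S$, the fiber of $(\pi,\varphi)\circ\Lambda$ through $(b,0)$ is a single point. This map thus has discrete fibers near $(b,0)$, and it is an immersion on a dense open subset of a neighborhood. As $\kappa\geq1$, that subset contains a point off the zero section.

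Proposition \ref{prop:isotropic} and Lemma \ref{lem:symplectic} now show that $X_\infty$ is nonempty and $\dim X_\infty\geq e+\kappa$. With \eqref{eq:codim}, this gives $\codim Y\geq\gamma$.
\end{proof}

\begin{cor}\label{cor:cusp}
For general $x\in\Conf_g$, we have $\codim\Sigma_x\geq\gamma$.
\end{cor}

\begin{proof}
Let $M'\subseteq M$ be the open set on which $\psi$ is smooth and takes values in $X^\circ$. Smooth maps preserve codimension, so by Proposition \ref{prop:critical} the complement of $M'$ has codimension at least $\gamma$. For general $x$, the same holds in the fiber $M_x$, which is the frame bundle for $C_x$. It suffices to show that $\psi|_{M_x}$ is smooth on $M'\cap M_x$.

For each of the finitely many orbits $O\subseteq X^\circ$, the scheme $M_O=M'\cap\psi^{-1}(O)$ is smooth. By generic smoothness, the projections $M_O\to\Conf_g$ are all smooth over a general $x$. For $b\in M_O\cap M_x$ this gives $T_bM=T_bM_x+T_bM_O$. Applying $d\psi$, we get
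\[
T_{\psi(b)}X=d\psi(T_bM_x)+T_{\psi(b)}O.
\]
Since $M_x$ is $\GL_N$-invariant, $d\psi(T_bM_x)$ already contains $T_{\psi(b)}O$.
\end{proof}

\section{Proof of the versality theorem}\label{sec:proofs}

Part (1) of Theorem \ref{thm:main} follows from Proposition \ref{prop:degen} and Corollary \ref{cor:cusp}. Part (2) comes from positivity.

Let $(C,p_1,\dots,p_n)$ be any smooth marked curve. Normalize the Poincar\'e bundle to be trivial along one point of $C$. Then $\cH^\vee$ is ample, and $c(\cH^\vee)\equiv e^\Theta$ \cite[\S VII.2 and \S VII.4]{acgh}. Let $\cQ_i$ be the quotient of $\cH$ by the smallest member of the $i$th flag. Order of vanishing at $p_i$ filters $\cQ_i$ with numerically trivial line bundles as quotients. Hence
\[
\cE=\cH^\vee\otimes\bigoplus_i\cQ_i
\]
is ample. This bundle has fiber $R$ and structure group $\GL_N\times P$, in the notation of Section \ref{ss:linear}. The quotient maps give a section $\epsilon$ of $\cE$ with values in $R^\circ$.

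\begin{lemma}\label{lem:meets}
The image of $\psi:\Fr(\cH)\to X$ meets every irreducible closed invariant subvariety $Y\subseteq X$ of codimension $c\leq g$.
\end{lemma}

\begin{proof}
Restrict $\cE$ to a subvariety of $\Pic^d(C)$ of dimension $c$. The cone $R_Y$ determines a cone in this restriction, of dimension $\operatorname{rank}\cE$. By the theorem of Fulton and Lazarsfeld \cite{fl}, a cone of this dimension in an ample bundle has positive intersection number with the zero section. All sections give the same intersection number, so $\epsilon$ meets the cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that the flags are versal. The image $X'$ of $\psi$ is open and invariant. By Lemma \ref{lem:meets}, its complement has codimension greater than $g$. We will show that $X'$ has finitely many orbits, which gives $\gamma>g$.

An element of $\fn(F_i)$ kills the smallest member of $F_i$. So the spaces $\bigoplus_i\fn(F_i)$ form a subbundle of $\cE^\vee$. Let $\cZ$ be the closed cone in this subbundle defined by $\sum B_i=0$. For $B\in\cZ$, the covector $\psi^*B$ vanishes on the fibers of $\Fr(\cH)$, so it descends to $\Pic^d(C)$. Trivializing the cotangent bundle of $\Pic^d(C)$ gives a morphism $\cZ\to\CC^g$. It is linear on each fiber of $\cZ$, and injective there by versality.

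If the variety $\PP(\cZ)$ of lines in $\cZ$ is nonempty, we get a morphism $\PP(\cZ)\to\PP^{g-1}$. It pulls $\cO(1)$ back to the dual of the tautological line bundle, which is ample because $\cE$ is. So the morphism is finite. In all cases $\dim\cZ\leq g$.

The pullback of $\cZ$ to $\Fr(\cH)$ is the pullback of $Z$ along the smooth map $\psi$. Therefore $\dim Z|_{X'}\leq\dim X$. Let $X'_c\subseteq X'$ be the locally closed set of points whose orbit has codimension $c$. The fibers of $Z$ over $X'_c$ have dimension $c$, so $\dim X'_c\leq\dim X-c$. Each orbit in $X'_c$ is thus dense in a component of $X'_c$, and there are only finitely many.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:finite} and \ref{cor:intervals}]
In cases (1)--(3) of Corollary \ref{cor:finite}, $X$ has finitely many orbits by \cite[Theorem 2.2]{mwz}. If $\sum(1-1/w_i)<2$, then after discarding trivial flags either $n\leq2$ or case (1) holds.

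If $\sum(1-1/w_i)\geq2$, take $N$ to be a large multiple of all the $w_i$, and give the $i$th flag steps of equal rank. Then $\dim X=\frac12N^2\sum(1-1/w_i)\geq N^2$. There is no dense orbit, so $\gamma=0$.

Corollary \ref{cor:intervals} follows from Theorem \ref{thm:main}, case (3) and Lemma \ref{lem:intervals}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:petri}]
By Theorem \ref{thm:main}, the flags are versal. Choose a basis $s$ of $H^0(C,L)$. An element of $T^L(S)$ has the form $\sum_vs_v\otimes t_v$, where $t$ is a column of sections of $\omega_C\otimes L^\vee$ over $C^*$. Expanding in the basis $s\rho_i$ shows that $t$ is admissible at $p_i$. So the residues $B_i=\Res_{p_i}(ts)$ form a covector $B$ on $X$.

Suppose that $st=0$. Any first-order deformation of $L$ can be trivialized away from $g$ general points $q_j$, with transition functions $1+\varepsilon c_j/\zeta_j$, where $\zeta_j$ is a coordinate at $q_j$. A tangent vector to $\Fr(\cH)$ thus gives a row $\delta s$ of rational sections of $L$. Its only poles are at the $q_j$, where $\delta s-c_js/\zeta_j$ is regular. By Lemma \ref{lem:local} and the residue theorem, the value of $\psi^*B$ on this vector is
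\[
-\sum_i\Res_{p_i}(\delta s\;t)=\sum_jc_j\Res_{q_j}(st/\zeta_j)=0.
\]
Versality gives $B=0$. By Lemma \ref{lem:local}, $t$ has no poles. Since $d\geq2g-1$, it follows that $t=0$.

For the last statement, fix a degree and a finite subset of $\ZZ\times\ZZ\times\{0,1\}$. Twisting by a large multiple of $p_1+p_2$ reduces to the case $A_1=A_2=[1,N-g]$ and $A_3=\{1\}$, where $\gamma=\infty$. There are countably many such choices.
\end{proof}

\section{Brill--Noether degeneracy loci}\label{sec:loci}

Let $O\subseteq X$ be an orbit of codimension $c\leq g$, and note that $c\leq N$. Regard $R$ as a space of matrices with $N$ columns, and give the columns weights $u_1,\dots,u_N$. The multidegree of the cone $R_{\overline O}$ is a symmetric polynomial of degree $c$ in these weights. Define $m(O)$ to be its coefficient of $u_1u_2\cdots u_c$.

\begin{proof}[Proof of Theorem \ref{thm:loci}]
By Theorem \ref{thm:main}, both $\Fr(\cH)\to\Pic^d(C)$ and $\psi$ are smooth. Pullback along a smooth map preserves reducedness, codimension and density of open subsets. It also takes singular loci to singular loci. This gives the local statements, and shows that $W^O$ is empty if $c>g$. If $c\leq g$, then $W^O$ is nonempty by Lemma \ref{lem:meets}.

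The scheme $W^O$ is the preimage under $\epsilon$ of the cone in $\cE$ with fiber $R_{\overline O}$. Since $\psi$ is smooth, $[W^O]$ is the pullback of the class of this cone. So it is the $(\GL_N\times P)$-equivariant class of $R_{\overline O}$, evaluated at the Chern roots of $\cH^\vee$ and of the steps of the $\cQ_i$. The latter roots are numerically trivial. Hence $[W^O]$ is numerically the multidegree evaluated at the Chern roots of $\cH^\vee$.

Since $c(\cH^\vee)\equiv e^\Theta$, the first power sum of these roots is $\Theta$, and all higher power sums vanish. Write the multidegree as a polynomial in power sums. The monomial $u_1\cdots u_c$ occurs only in the term $(\sum u_v)^c$, where its coefficient is $c!$. Therefore $[W^O]\equiv m(O)\,\Theta^c/c!$. Finally, $m(O)>0$ because $W^O$ is nonempty.
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[Agg26]{aggarwal} D. Aggarwal, \emph{Brill--Noether theory for totally ramified covers of the projective line}, arXiv:2604.26193.

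\bibitem[AK80]{ak} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[ACGH85]{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[COP18]{cop} M. Chan, B. Osserman and N. Pflueger, \emph{The Gieseker--Petri theorem and imposed ramification}, arXiv:1804.00178.

\bibitem[CP19]{cp} M. Chan and N. Pflueger, \emph{Relative Richardson varieties}, arXiv:1909.12414.

\bibitem[DDX26]{ddx} P. Dimakis, D. Dinh and S. Xu, \emph{Lagrangian correspondences for moduli spaces of Higgs bundles and holomorphic connections}, arXiv:2604.14127.

\bibitem[EH83]{eh83} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[EH86]{eh86} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

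\bibitem[FL83]{fl} W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. \textbf{118} (1983), 35--60.

\bibitem[Kri02]{krichever} I. Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. \textbf{2} (2002), 717--752.

\bibitem[Laz86]{laz} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[MWZ99]{mwz} P. Magyar, J. Weyman and A. Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. \textbf{141} (1999), 97--118.

\bibitem[Pfl21]{pfl} N. Pflueger, \emph{Versality of Brill--Noether flags and degeneracy loci of twice-marked curves}, arXiv:2103.10969.

\bibitem[Pfl26]{pfl26} N. Pflueger, \emph{Transmission permutations and Demazure products in Hurwitz--Brill--Noether theory}, arXiv:2604.03895.

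\bibitem[Sch92]{schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem[Sza11]{szabo} S. Szab\'o, \emph{Deformation theory of Fuchsian equations and logarithmic connections}, arXiv:1103.2287.

\bibitem[Tei21]{teixidor} M. Teixidor i Bigas, \emph{Brill--Noether loci with ramification at two points}, arXiv:2108.13469.

\bibitem[Wil98]{wilson} G. Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}
\end{document}
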